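\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\SG}{\mathfrak S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\br}{\mathbf r}

\begin{document}

\begin{center}
{\Large\bf The circle method and local limit theorems\\ for Rademacher functionals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We prove a local invariance principle for polynomials of any fixed degree in a Rademacher sequence. Suppose that the coefficients are bounded integers, that the influences are polynomially small, and that the top-degree part is not close to a sum of boundedly many products. Then each point probability equals the density of the corresponding Gaussian polynomial times a singular series, up to a power-saving error. The bounds do not depend on the number of variables or on the pattern of the coefficients. We deduce (i) a fourth moment theorem on every Rademacher chaos, valid pointwise and in total variation, and (ii) a local version of the central limit theorem of Blei and Janson for sparse sets. The main tools are a dimension-free Weyl inequality and a covariance bound involving discrete Malliavin derivatives.}

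\section{Introduction}

Nourdin, Peccati and Reinert \cite{NPR} used Stein's method and discrete Malliavin operators to show that a multiple Rademacher integral is almost Gaussian when the contractions of its kernel are small. Their bounds and the later refinements \cite{KRT,DK} concern smooth test functions or distribution functions. So do de Jong's theorem \cite{dJ} and the invariance principle of Mossel, O'Donnell and Oleszkiewicz \cite{MOO}. On a Wiener chaos much more is true: small contractions force convergence in total variation \cite{NP} and uniform convergence of densities \cite{HLN,HMP}. Invariance principles in total variation such as \cite{BC} need inputs with an absolutely continuous component. For an integer-valued Rademacher functional $F$, the corresponding problem is to compute each probability $P(F=k)$.

We solve this problem for polynomials of arbitrary degree, under a condition on the influences and a condition on the rank. If $\sigma^2$ is the variance of $F$, our main result (Theorem \ref{main}) reads
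\begin{equation}\label{intro}
P(F=k)=\frac1\sigma\,\SG(k)\,p\Big(\frac k\sigma\Big)+O(\sigma^{-1-c}),\qquad\text{uniformly in }k\in\Z .
\end{equation}
Here $p$ is the density that $F/\sigma$ acquires when the signs are replaced by Gaussian variables, and $\SG$ is a singular series recording the law of $F$ modulo small integers. Four points deserve emphasis.
\begin{itemize}
\item[(i)] No structure is imposed on the set of monomials. It may be dense, sparse or irregular, and $p$ need not be close to a Gaussian density.
\item[(ii)] On a fixed chaos, the rank condition follows from the contraction condition of \cite{NPR}. For bounded integer coefficients and polynomially small influences, the central limit theorem (CLT) is therefore {\sl equivalent} to its local version. The error is of order $\sqrt{|E(F/\sigma)^4-3|}+\sigma^{-c}$.
\item[(iii)] The singular series does not merely describe the lattice carrying $F$. An asymptotically Gaussian cubic form with coefficients $0,\pm1$ can remain biased modulo $3$.
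\item[(iv)] The rank condition cannot be dropped, and polynomial smallness of the influences cannot be replaced by any slower rate.
\end{itemize}

Earlier local theorems for nonlinear polynomials of independent bits deal mainly with particular families: triangle counts \cite{GK,RR}, clique and general subgraph counts \cite{Ber,SS}, and arithmetic progressions \cite{BSS}. These statistics are dominated by their linear parts, so they lie in a different regime from ours. For general polynomials, the Littlewood--Offord theory provides upper bounds on $P(F=k)$; see \cite{Gre} for the optimal one. The closest results to ours are quadratic: the work of Bentkus and G\"otze \cite{BG} on quadratic forms of sums, and that of Kwan, Sah, Sauermann and Sawhney \cite{KSSS}, who used a robust notion of rank to find the order of magnitude of the point probabilities for edge counts in Ramsey graphs. Formula (\ref{intro}) has the shape of the theorems of Birch \cite{Birch} and Schmidt \cite{Sch}, which treat a fixed form in a bounded number of large variables. We are not aware of an earlier asymptotic formula for general sequences of polynomials in two-valued variables.

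The key step reduces the second situation to the first. After Weyl differencing, the characteristic function is bounded by a quantity that is convex in the variances of the variables of each block. Jensen's inequality then allows us to discard all but boundedly many variables, provided that we enlarge the remaining ones. This combines the replication idea of Hal\'asz \cite{Hal}, length-squared sampling \cite{FKV}, and the monotonicity of the bias of multilinear forms \cite{Lov}. To separate residues from size, we adapt an argument of Bourgain \cite{Bou} and Green, Roy and Straubing \cite{GRS}.

Section \ref{S:frame} introduces notation and tools. The general theorem is stated and proved in Section \ref{S:general}. Section \ref{S:chaos} treats a fixed chaos, and Section \ref{S:sparse} treats sparse sets and gives the counterexamples. The Appendix contains the proof of one technical lemma.

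\section{Framework and main tools}\label{S:frame}

\subsection{The setup}

Let $X=(X_1,\dots,X_n)$ be independent uniform signs, and let $G$ be a standard Gaussian vector in $\R^n$. Fix $d\ge2$. We consider a nonzero polynomial
\begin{equation}\label{F}
F=F(X)=\sum_{1\le|S|\le d}a_S\prod_{i\in S}X_i,\qquad a_S\in\Z,
\end{equation}
and we put
\[
\sigma^2=\sum_Sa_S^2,\qquad \tau=\frac1{\sigma^2}\max_i\sum_{S\ni i}a_S^2,\qquad M=\max_{|S|=d}|a_S| .
\]
Let $F_d$ be the part of $F$ of degree $d$. Its kernel $A$ is given by $A(i_1,\dots,i_d)=a_{\{i_1,\dots,i_d\}}$ for distinct indices, and vanishes on diagonals. Kernels are identified with multilinear forms, and $\|\cdot\|$ is their Euclidean norm. Thus $A(x,\dots,x)=d!F_d(x)$ and $\|A\|^2\le d!\sigma^2$. As in \cite{NPR}, $A\star_k^kA$ is the contraction of two copies of $A$ along $k$ indices, and $D_iW=\frac12(W|_{X_i=1}-W|_{X_i=-1})$ is the discrete Malliavin derivative.

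We use the following standard consequences of hypercontractivity and of Lindeberg's method \cite{MOO}:
\begin{gather}
\sum_iE(D_iF)^2\le d\sigma^2,\qquad \sum_iE(D_iF)^4\le C_d\,\tau\sigma^4,\label{hyper}\\
\big|Eh(F(X)/\sigma)-Eh(F(G)/\sigma)\big|\le C_d\,\|h^{(4)}\|_\infty\,\tau\qquad(h\in C^4).\label{moo}
\end{gather}

Write $e(x)=e^{2\pi ix}$ and $\psi(x)=\sin^2(\pi x)$, and let $\|x\|_\T$ be the distance from $x$ to $\Z$. Then $\psi(x)\ge4\|x\|_\T^2$, and $\sqrt\psi$ is subadditive. The {\sl singular series} of $F$, truncated at $Q\ge1$, is
\[
\SG_Q(k)=\sum_{q\le Q}\ \sum_{\substack{a\bmod q\\ \gcd(a,q)=1}}E\,e\Big(\frac{a(F-k)}q\Big).
\]

\subsection{Two ways of measuring rank}

For a real homogeneous polynomial $U$, let $\|U\|$ be the Euclidean norm of its symmetric coefficient tensor. The {\sl distance to rank $r$} is
\[
\rho_r(F)=\frac1\sigma\inf\Big\|F_d-\sum_{i=1}^rU_iV_i\Big\|,
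\]
where $U_i,V_i$ run over real homogeneous polynomials whose degrees are positive and add up to $d$.

The proofs use a more explicit quantity. Fix an integer $R\ge2$ and put $L=R^{d-1}$. Let $u$ be a family of vectors $u^j_1,\dots,u^j_R$ ($j<d$) and $u^d_1,\dots,u^d_L$. For a kernel $B$ of order $d$, consider the $L\times L$ matrix
\[
T_B(u)=\Big(B(u^1_{r_1},\dots,u^{d-1}_{r_{d-1}},u^d_l)\Big)_{l\in[L],\ \br\in[R]^{d-1}},
\]
and write $\Pi_B(u)=\det T_B(u)=\sum_\alpha c_\alpha u^\alpha$. Each monomial $u^\alpha$ is a product of $dL$ coordinates $u^j_r(i)$, with $L$ factors for each $j$. We call it {\sl simple} if its $dL$ indices $i$ are distinct. Set
\[
\cN(B)=\sum_{\alpha\text{ simple}}c_\alpha^2,\qquad \Delta_R(F)=\sigma^{-2L}E|\Pi_A(\zeta)|^2,
\]
where the coordinates of $\zeta$ are independent standard complex Gaussian variables. For $d=2$, the Cauchy--Binet formula shows that $\Delta_R(F)/(R!)^2$ is the $R$th elementary symmetric function of the squared eigenvalues of $A/\sigma$. The next lemma is proved in the Appendix.

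\begin{lemma}\label{rank}
There are $C$ and $r$, depending only on $d$ and $R$, such that:
\begin{enumerate}
\item $\cN(B)\le C\|B\|^{2L}$ and $|c_\alpha|\le C\max|B|^L$ for every kernel $B$, and $\cN(A)\ge(\Delta_R(F)-C\tau)\sigma^{2L}$;
\item $\big|E|\Pi_A(\zeta)|^2-L!\,\|A\|^{2L}\big|\le C\|A\|^{2L-2}\max_{1\le k<d}\|A\star_k^kA\|$;
\item $\Delta_R(F)\ge\rho_r(F)^C/C$.
\end{enumerate}
\end{lemma}

\subsection{Differencing and a comparison principle}

Let $I_1,\dots,I_d$ be disjoint subsets of $[n]$, and let $B$ be the restriction of $A$ to $I_1\times\dots\times I_d$. Put $Y=(X-X')/2$, where $X'$ is an independent copy of $X$, and $Y^j=(Y_i)_{i\in I_j}$. Note that $Ee(xY_i)=1-\psi(x)$. For every real $t$ and every real polynomial $U$ of degree less than $d$,
\begin{equation}\label{diff}
|Ee(tF+U(X))|^{2^d}\le Ee\big(2^dt\,B(Y^1,\dots,Y^d)\big).
\end{equation}
This is Weyl differencing. Condition on the variables outside $\bigcup_jI_j$ and apply the Cauchy--Schwarz inequality once in each block. Only the monomials meeting every block survive in the resulting alternating sum.

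For $v\ge0$, let $\xi(v)$ be the sum of a Poisson$(v)$ number of independent copies of $Y_1$, so that $Ee(x\xi(v))=e^{-v\psi(x)}$. By Fourier inversion and the bound $Ee^{\xi(v)}\le e^{v/2}$,
\begin{equation}\label{walk}
P(\xi(v)=0)\le Cv^{-1/2},\qquad P(|\xi(v)|>v)\le2e^{-v/2}.
\end{equation}
Fix $\theta\in\R$. Given weights $w_i\ge0$, let $\xi^j=(\xi_i)_{i\in I_j}$, where the $\xi_i$ are independent with the laws of $\xi(w_i)$. Define
\[
\beta(w)=Ee\big(\theta B(\xi^1,\dots,\xi^d)\big).
\]

\begin{lemma}\label{compare}
\begin{enumerate}
\item The function $\beta$ is nonnegative and nonincreasing, and it is convex in $(w_i)_{i\in I_j}$ for each $j$. Moreover, $Ee(\theta B(Y^1,\dots,Y^d))\le\beta(\mathbf 1)$.
\item Suppose that finitely many vectors $u^j_r\in\Z^{I_j}$ and numbers $v_j\ge0$ satisfy
\[
v_j\sum_r\psi(\langle u^j_r,x\rangle)\le\sum_{i\in I_j}w_i\psi(x_i)\qquad(x\in\R^{I_j},\ 1\le j\le d).
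\]
Then $\beta(w)\le Ee\big(\theta B(\sum_r\xi^1_ru^1_r,\dots,\sum_r\xi^d_ru^d_r)\big)$, where the $\xi^j_r$ are independent copies of $\xi(v_j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
When all arguments but the $j$th are frozen, $\theta B$ is a linear form with some coefficients $x_i$. Integrating out $\xi^j$ gives $\exp(-\sum_{i\in I_j}w_i\psi(x_i))$, which is nonnegative, nonincreasing and convex in these weights. If $\xi^j$ is replaced by $Y^j$, this factor becomes $\prod_i(1-\psi(x_i))$, which is not larger. If $\xi^j$ is replaced by $\sum_r\xi^j_ru^j_r$, it becomes $\exp(-v_j\sum_r\psi(\langle u^j_r,x\rangle))$, which is not smaller. These comparisons hold whatever the laws of the other arguments, so we may change the arguments one at a time.
\end{proof}

\section{General bounds for Rademacher polynomials}\label{S:general}

\subsection{Main bound}

Given $\eta\in(0,1]$, put
\begin{equation}\label{param}
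R=\big\lceil 2^{d+3}d(2d+3)/\eta\big\rceil,\qquad\gamma=\eta/(24d+60).
\end{equation}

\begin{thm}[Local invariance principle]\label{main}
There are $r$ and $C$, depending only on $d$ and $\eta$, with the following property. Let $F$ be as in {\rm(\ref{F})} and let $\Lambda\ge\max(2,M)$. Assume that
\[
\tau\le\sigma^{-\eta},\qquad\text{and that}\quad\rho_r(F)\ge1/\Lambda\quad\text{or}\quad\Delta_R(F)\ge1/\Lambda .
\]
Then $F(G)/\sigma$ has a continuous density $p\le\Lambda^C$. For $1\le Q\le\sigma^\gamma$ we have $|\SG_Q|\le\Lambda^C$ and
\begin{align}
\sup_{k\in\Z}\big|\sigma P(F=k)-\SG_Q(k)\,p(k/\sigma)\big|&\le\Lambda^CQ^{-1},\label{sup}\\
\sum_{k\in\Z}\big|P(F=k)-\sigma^{-1}\SG_Q(k)\,p(k/\sigma)\big|&\le\Lambda^CQ^{-1/2}.\label{tv}
\end{align}
\end{thm}

Taking $Q=\sigma^\gamma$ gives (\ref{intro}), even when $\Lambda$ grows like a small power of $\sigma$. In the rest of the paper, $C$ denotes constants depending only on $d$ and $R$, and $x\lesssim y$ means $x\le\Lambda^Cy$.

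\subsection{A dimension-free Weyl inequality}

The {\sl height} of $t\in\R$ is
\[
H(t)=\min_{q\ge1}\max\big(q,\ \sigma\|qt\|_\T\big).
\]
It is small exactly when $t$ is very close to a rational number with small denominator. In the next theorem $R\ge2$ is arbitrary, and nothing is assumed about $\tau$.

\begin{thm}\label{weyl}
Let $\Lambda\ge\max(2,M)$, assume that $\Delta_R(F)\ge1/\Lambda$, and put $\nu=R/(2^{d+1}d(2d+3))$. For every real multilinear polynomial $U$ of degree less than $d$ and all real $t,\lambda$,
\begin{align}
|Ee(tF(X)+U(X))|&\lesssim H(t)^{-\nu}+\tau^{\nu/2},\label{weylX}\\
|Ee(\lambda F(G)/\sigma+U(G))|&\lesssim(1+|\lambda|)^{-\nu}.\label{weylG}
\end{align}
\end{thm}

\begin{proof}
Set
\[
\theta=2^dt,\qquad H=\min(H(\theta),\tau^{-1/2}),\qquad K=H^{1/(d(2d+3))},\qquad m=H^{2/d}=K^{4d+6}.
\]
Since $\tau\sigma^2\ge1$, we have $H\le\sigma$. Since $H(t)\le2^dH(\theta)$, it suffices to prove that the left side of (\ref{weylX}) is $\lesssim H^{-\nu}$. We may assume that $K\ge\Lambda^{C_1}$ for a large constant $C_1$, as the bound is trivial otherwise. The constants hidden in $\lesssim$ below do not depend on $C_1$.

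As $\tau\le H^{-2}$, Lemma \ref{rank} gives $\cN(A)\gtrsim\sigma^{2L}$. Split $[n]$ uniformly at random into $d$ classes $I_j$, and let $B$ be the restriction of $A$ to their product. Each simple monomial of $\Pi_A$ survives in $\Pi_B$ with probability $d^{-dL}$. Fix a partition for which $\cN(B)\gtrsim\sigma^{2L}$. By (\ref{diff}) and Lemma \ref{compare}, it remains to show that
\begin{equation}\label{goal}
\beta(\mathbf 1)\le CK^{-R/2}.
\end{equation}

{\it Step 1: sampling one block.} Let $B_w(i_1,\dots,i_d)=B(i_1,\dots,i_d)\sqrt{w_{i_1}\cdots w_{i_d}}$. Then
\[
\cN(B_w)=\sum_{\alpha\text{ simple}}c_\alpha^2\prod_{i\in\alpha}w_i,
\]
where the $c_\alpha$ are the coefficients of $\Pi_B$, and $i\in\alpha$ means that $i$ is one of the indices of $u^\alpha$. Call $w$ {\sl admissible} if
\[
\beta(\mathbf 1)\le\beta(w),\qquad\|B_w\|^2\lesssim\sigma^2,\qquad\cN(B_w)\gtrsim\sigma^{2L}.
\]
The weights $\mathbf 1$ are admissible. We now describe an operation that preserves admissibility. It enlarges the hidden constants, but it will be used only $2d$ times.

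Let $w$ be admissible and fix $j$. For $i\in I_j$, let $\mu_i$ be the sum of the squared entries of $B_w$ whose $j$th index is $i$. Indices with $\mu_i=0$ can be given weight zero and ignored. For the others, suppose that we are given $\pi_i\in(0,1]$ with
\begin{equation}\label{pi}
\mu_i\lesssim\pi_i\sigma^2 .
\end{equation}
Independently for each such $i$, put $w'_i=w_i/\pi_i$ with probability $\pi_i$, and $w'_i=0$ otherwise. The weights of the other blocks are unchanged.

The variable $\|B_{w'}\|^2$ is a sum of independent nonnegative terms, each $\lesssim\sigma^2$, and its mean is $\lesssim\sigma^2$. Hence $E\|B_{w'}\|^{4L}\lesssim\sigma^{4L}$, and $E\cN(B_{w'})^2\lesssim\sigma^{4L}$ by Lemma \ref{rank}. Simple monomials have distinct indices, so $E\cN(B_{w'})=\cN(B_w)$. By the Paley--Zygmund inequality, $\cN(B_{w'})\ge\frac12\cN(B_w)$ with probability at least $2\kappa$, for some $\kappa\gtrsim1$. By Markov's inequality, there is an event $\mathcal E$ of probability at least $\kappa$ on which, in addition,
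\[
\|B_{w'}\|^2\le\frac2\kappa\|B_w\|^2,\qquad\#\{i\in I_j:w'_i>0\}\le\frac2\kappa\sum_i\pi_i .
\]
Let $w''$ equal $\kappa w'$ on $I_j$ and $w$ elsewhere. Then $E[w''\mid\mathcal E]\le w$, so monotonicity and convexity give
\[
\beta(w)\le E[\beta(w'')\mid\mathcal E].
\]
Some outcome in $\mathcal E$ therefore has $\beta(w)\le\beta(w'')$, and for this outcome $w''$ is admissible. Observe that the complement of $\mathcal E$ produces no additive error.

{\it Step 2: reduction to $dL$ variables.} Starting from $\mathbf 1$, apply Step 1 for $j=1,\dots,d$ with $\pi_i=1/m$. Condition (\ref{pi}) holds because $m^d\tau\le1$ and, at stage $j$, $\mu_i\le m^{j-1}\tau\sigma^2$. All nonzero weights are now $\gtrsim m$. Apply Step 1 again for $j=1,\dots,d$, this time with $\pi_i=\mu_i/\|B_w\|^2$. We obtain admissible weights $w$ such that the number of nonzero $w_i$ is $\lesssim1$, and each of them is $\gtrsim m$.

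Since $|c_\alpha|\lesssim1$, there is a simple monomial $u^\alpha$ with
\begin{equation}\label{mono}
c_\alpha\ne0,\qquad\prod_{i\in\alpha}w_i\gtrsim\sigma^{2L}.
\end{equation}
Since $B$ is integer-valued, $|c_\alpha|\ge1$ and
\begin{equation}\label{entry}
w_{i_1}\cdots w_{i_d}\lesssim\sigma^2\qquad\text{whenever }B(i_1,\dots,i_d)\ne0 .
\end{equation}

{\it Step 3: a well-conditioned integer matrix at every scale.} Let $V_*=\sigma/H=\sigma m^{-d/2}$, and take any $V=V_*^{\vartheta}$ with $0\le\vartheta\le1$. Put $m'=\min(m,\min_{i\in\alpha}w_i)\gtrsim m$ and
\[
h_i=\lfloor(w_i/m')^{\vartheta/2}\rfloor\ge1\qquad(i\in\alpha).
\]
Given signs $\varepsilon_i$, define integer vectors by $u^j_r(i)=\varepsilon_ih_i$ if this coordinate is a factor of $u^\alpha$, and $u^j_r(i)=0$ otherwise. The only monomial of degree $dL$ that is odd in all these $dL$ coordinates is $u^\alpha$. Hence the average of $\Pi_B(u)\prod_i\varepsilon_i$ over the signs equals $c_\alpha\prod_ih_i$. By (\ref{mono}), we can choose the signs so that $T=T_B(u)$ satisfies $|\det T|\gtrsim V^L$. By (\ref{entry}), the entries of $T$ are $\lesssim V$. It follows that
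\begin{equation}\label{cond}
V|x|\lesssim|Tx|\lesssim V|x|\qquad(x\in\R^L).
\end{equation}

The vectors $u^j_r$ have disjoint supports of size at most $L$, and $m'h_i^2\le w_i$. By subadditivity of $\sqrt\psi$, Lemma \ref{compare}-(2) applies with any $v_j\le m'/L$. Choose $v_j=K$ for $j<d$, and $v_d=m/K$. This gives
\[
\beta(\mathbf 1)\le E\exp\Big(-\frac mK\sum_{l=1}^L\psi\big(\theta\,(T\Xi)_l\big)\Big),\qquad\Xi=\xi^1\otimes\dots\otimes\xi^{d-1},
\]
where now each $\xi^j\in\Z^R$ has independent coordinates with the law of $\xi(K)$. By (\ref{walk}), $1\le|\Xi|_\infty\le K^{d-1}$ outside an event of probability at most $CK^{-R/2}$.

Suppose that (\ref{goal}) fails, with $C$ large. Then the exponential exceeds $e^{-K}$ for some $\Xi$ in this range. Let $z$ be a coordinate of $T\Xi$ of largest modulus. By (\ref{cond}) and the choice of $C_1$, we have found, {\sl for every} $V\in[1,V_*]$, an integer $z$ such that
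\begin{equation}\label{z}
V/K\le|z|\le VK^d,\qquad\|\theta z\|_\T\le Km^{-1/2}=K^{-2d-2}.
\end{equation}

{\it Step 4: rational approximation.} Taking $V=1$ in (\ref{z}) gives a positive integer $q\le K^d$ with $s:=\|q\theta\|_\T\le K^{-2d-2}$. Now take $V=\min(V_*,1/(2sK^d))\ge1$. The corresponding $z$ satisfies $s|z|\le1/2$, so that
\[
sV/K\le s|z|=\|q\theta z\|_\T\le q\|\theta z\|_\T\le K^{-d-2}.
\]
Thus $sV\le K^{-d-1}<1/(2K^d)$, which forces $V=V_*$. We conclude that $\sigma s\le HK^{-d-1}<H$ and $q<H$. This contradicts $H\le H(\theta)$, and (\ref{weylX}) is proved.

{\it Step 5: Gaussian inputs.} For an integer $b\ge1$, let $Z_i$ be $b^{-1}$ times a sum of $b^2$ new independent signs. Then $b^dF(Z)$ is of the form (\ref{F}) in these signs. Its parameters are $b^d\sigma$, $\tau/b^2$, and the same $M$ and $\Delta_R$ as $F$. For large $b$, the height of $\lambda/(b^d\sigma)$ relative to this polynomial is at least $\max(1,|\lambda|)$. Apply (\ref{weylX}) and let $b\to\infty$ to get (\ref{weylG}).
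\end{proof}

\subsection{Residues and discrete Malliavin derivatives}

We next show that a polynomial modulo $q$ is almost independent of every functional with small derivatives. No rank condition is needed here.

\begin{prop}\label{cov}
Let $U$ be an integer polynomial of degree at most $d$, let $q\ge1$ be an integer, and put $g=e(U(X)/q)$. For every complex function $W$ of $X$,
\[
|E(gW)-Eg\,EW|\le Cq^{2d}\Big(\sum_iE|D_iW|^2\Big)^{1/3}\Big(\sum_iE|D_iW|^4\Big)^{1/12}.
\]
\end{prop}

The proof starts from a version of the exponential sum bound of \cite{Bou,GRS} with polynomial dependence on $q$.

\begin{lemma}\label{grs}
Let $z$ be uniform on $\{0,1\}^N$, with Hamming weight $|z|$. For every integer polynomial $U$ of degree at most $d$ and every real $x$,
\[
\big|Ee(U(z)/q+x|z|)\big|\le\exp\Big(-\frac{N\psi(q^dx)}{2^{d+1}q^{2d}}\Big).
\]
\end{lemma}

\begin{proof}
For $J\subset[N]$, let $\Gamma_k(J,x)$ be the maximum of $|Ee(U(z_J)/q+x|z_J|)|$ over integer multilinear $U$ of degree at most $k$. Fix $k\ge1$, $J$, and a homogeneous such polynomial $U_k$ of degree $k$. For $I\subset J$ and an integer $a\ge1$, put
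\[
\phi_a(I)=\max_{U'}\big|Ee\big((aU_k+U')(z_I)/q+ax|z_I|\big)\big| .
\]
Here the variables outside $I$ are set to zero, and $U'$ runs over integer polynomials of degree less than $k$. Conditioning shows that $\phi_a(I)$ is nonincreasing in $I$.

Two independent copies of $z_I$ agree on a uniformly random subset $I'$ of $I$. Conditioning on $I'$ and on both copies outside $I'$, we find $\phi_a(I)\phi_b(I)\le E\phi_{a+b}(I')$. Let $J_\ell$ contain each element of $J$ independently with probability $2^{-\ell}$. By Harris' inequality,
\[
E\phi_a(J_\ell)\,E\phi_b(J_\ell)\le E[\phi_a(J_\ell)\phi_b(J_\ell)]\le E\phi_{a+b}(J_{\ell+1}).
\]
By induction, $\phi_1(J)^a\le E\phi_a(J_\ell)$ for $a\le2^\ell$. Take $a=q$ and $q\le2^\ell<2q$. The term $U_k$ then disappears, and we get
\[
\Gamma_k(J,x)^q\le E\,\Gamma_{k-1}(J',qx),
\]
where $J'$ is a random subset of $J$ of density $1/(2q)$. Iterate this with Jensen's inequality. Since $\Gamma_0(J,x)=|\cos\pi x|^{|J|}$ and $1-|\cos\pi x|\ge\psi(x)/2$, we obtain $\Gamma_d([N],x)^{q^d}\le\exp(-N(2q)^{-d}\psi(q^dx)/2)$.
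\end{proof}

\begin{proof}[Proof of Proposition \ref{cov}]
{\it Step 1: neighbouring slices.} Let $h=q^d$, and let $N\ge2h$ be even. Let $f=e(U'(z)/q)$, where $U'$ is any integer polynomial of degree at most $d$ on $\{0,1\}^N$. By Fourier inversion and Lemma \ref{grs},
\[
\big|E[f\mathbf 1_{|z|=N/2}]-E[f\mathbf 1_{|z|=N/2+h}]\big|\le\int_0^12\sqrt{\psi(hx)}\,\exp\Big(-\frac{N\psi(hx)}{2^{d+1}q^{2d}}\Big)dx\le\frac{Cq^{2d}}N .
\]
The same holds for $f=1$, and $P(|z|=N/2)\ge(2N)^{-1/2}$. Therefore
\begin{equation}\label{slice}
\big|E[f\mid|z|=N/2]-E[f\mid|z|=N/2+h]\big|\le Cq^{2d}N^{-1/2}.
\end{equation}

{\it Step 2: small biases.} Let $E_b$ denote expectation for independent signs with means $b_i$, where $0<|b|_\infty\le1$. We use an embedding familiar from the coin problem (compare \cite{SV}). Take $N=2\lfloor h/|b|_\infty\rfloor$. Independently for each $i$, with probability $|b_i|N/(2h)$ substitute $X_i=\mathrm{sgn}(b_i)(2z_l-1)$ for a uniform $l\in[N]$. Otherwise substitute a uniform sign. Each substitution turns $g$ into a function $f$ as in Step 1. For fixed $z$, the $X_i$ are independent, with means $0$ if $|z|=N/2$ and means $b_i$ if $|z|=N/2+h$. Averaging (\ref{slice}) over the substitutions gives
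\[
|E_bg-Eg|\le Cq^{2d}|b|_\infty^{1/2}.
\]

{\it Step 3: linear forms.} Let $s$ be a real unit vector, and put $\lambda=|s|_\infty^{1/3}$ and $b=\lambda s$. We have $E_bg=E[g\prod_i(1+b_iX_i)]$. The terms of degree at least two in this product have $L^2$ norm at most $(e^{\lambda^2}-1-\lambda^2)^{1/2}\le\lambda^2$. Step 2 now yields $\lambda|E[g\sum_is_iX_i]|\le Cq^{2d}\lambda^2$. By homogeneity, and by separating real and imaginary parts,
\begin{equation}\label{lin}
\Big|E\Big[g\sum_is_iX_i\Big]\Big|\le Cq^{2d}|s|_2^{2/3}|s|_4^{1/3}\qquad(s\in\mathbb C^n).
\end{equation}

{\it Step 4: general functionals.} For $J\subset[n]$, put $W_J=\sum_{i\in J}X_i\,E[D_iW\mid X_{J^c}]$. This is the part of $W$ made of the monomials with exactly one variable in $J$. Let $J$ be a random set of density $y$. A monomial of degree $k$ is then kept with probability $ky(1-y)^{k-1}$, so that
\[
W-EW=\int_0^1E_J[W_J]\,\frac{dy}y .
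\]
Apply (\ref{lin}) conditionally on $J$ and $X_{J^c}$, and then use the inequalities of H\"older and Jensen. We obtain
\[
E_J|E(gW_J)|\le Cq^{2d}\Big(y\sum_iE|D_iW|^2\Big)^{1/3}\Big(y\sum_iE|D_iW|^4\Big)^{1/12}.
\]
The right side is integrable against $dy/y$, which completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

By Lemma \ref{rank}-(3), after replacing $\Lambda$ by a power we may assume that $\Delta_R(F)\ge1/\Lambda$. By (\ref{param}), Theorem \ref{weyl} applies with $\nu\ge4/\eta$. Put $\Phi(t)=Ee(tF)$ and $\Phi_G(\lambda)=Ee(\lambda F(G)/\sigma)$. Then
\begin{equation}\label{decay}
|\Phi(t)|\lesssim H(t)^{-4}+\sigma^{-2},\qquad|\Phi_G(\lambda)|\lesssim(1+|\lambda|)^{-4}.
\end{equation}
The second bound shows that $p$ exists and that $|p|+|p'|\lesssim1$. If $\gcd(a,q)=1$ and $q\le\sqrt\sigma$, then $H(a/q)\ge q$, so $|\Phi(a/q)|\lesssim q^{-4}$. In particular $|\SG_Q|\lesssim1$. This proves (\ref{sup}) when $\sigma<4$, so assume that $\sigma\ge4$.

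We have $P(F=k)=\int_{\R/\Z}\Phi(t)e(-kt)\,dt$. The {\sl major arcs} are the intervals $|t-a/q|\le Q/\sigma$ with $q\le Q$ and $\gcd(a,q)=1$. They are disjoint because $2Q^3<\sigma$, and $H(t)>Q$ on their complement $\mathfrak m$. The set $\{H\le x\}$ has measure at most $2x^2/\sigma$. Summing (\ref{decay}) over dyadic ranges of $H$ gives
\[
\sigma\int_{\mathfrak m}|\Phi(t)|\,dt\lesssim Q^{-2}+\sigma^{-1}.
\]

On a major arc write $t=a/q+\lambda/\sigma$, with $|\lambda|\le Q$. Apply Proposition \ref{cov} to $g=e(aF/q)$ and $W=e(\lambda F/\sigma)$, for which $|D_iW|\le2\pi|\lambda D_iF|/\sigma$. Together with (\ref{hyper}) and (\ref{moo}), it gives
\[
|\Phi(t)-\Phi(a/q)\Phi_G(\lambda)|\le C(Q^{2d+1}\tau^{1/12}+Q^4\tau).
\]
These errors contribute at most $CQ^{2d+4}\tau^{1/12}\le C/Q$ to $\sigma P(F=k)$. The main term is
\[
\SG_Q(k)\int_{-Q}^Q\Phi_G(\lambda)e(-\lambda k/\sigma)\,d\lambda .
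\]
Extending the integral to $\R$ changes it by $\lesssim Q^{-3}$. This proves (\ref{sup}).

To get (\ref{tv}), sum (\ref{sup}) over $|k|\le\sigma\sqrt Q$. The other values of $F$ have total probability at most $1/Q$. Since $|p'|\lesssim1$ and $EF(G)^4\le C\sigma^4$, we also have
\begin{equation}\label{ptail}
p(x)^2\lesssim P(|F(G)|\ge\sigma|x|)\le Cx^{-4}.
\end{equation}
Hence the remaining terms $\sigma^{-1}|\SG_Q(k)|p(k/\sigma)$ add up to $\lesssim Q^{-1/2}$.\qed

\section{Normal approximation on a fixed chaos}\label{S:chaos}

In this section $F=F_d$, and $\kappa_4=E(F/\sigma)^4-3$. We write $\varphi$ for the standard Gaussian density.

\begin{thm}[Local fourth moment theorem]\label{fourth}
There are $\varepsilon_0>0$ and $C$, depending only on $d$ and $\eta$, such that if $\tau\le\sigma^{-\eta}$, $|\kappa_4|\le\varepsilon_0$ and $1\le Q\le\sigma^\gamma$, then
\begin{align*}
\sup_k\big|\sigma P(F=k)-\SG_Q(k)\varphi(k/\sigma)\big|&\le(2M)^C\big(\sqrt{|\kappa_4|}+Q^{-1}\big),\\
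\sum_k\big|P(F=k)-\sigma^{-1}\SG_Q(k)\varphi(k/\sigma)\big|&\le(2M)^C\big(\sqrt{|\kappa_4|}+Q^{-1/2}\big).
\end{align*}
The same holds with $\sqrt{|\kappa_4|}$ replaced by $\delta=\sigma^{-2}\max_{1\le k<d}\|A\star_k^kA\|$.
\end{thm}

\begin{proof}
The bounds are trivial for bounded $\sigma$, so we may assume that $\tau$ is small. Put $\bar F=F(G)/\sigma$ and $W=1-|\nabla\bar F|^2/d$. On a Wiener chaos, $E\bar F^4-3$ is comparable to $\delta^2$, and $EW^2\le C\delta^2$ \cite[Chapter 5]{NP}. By (\ref{moo}) with $h(x)=x^4$,
\begin{equation}\label{kappa}
\delta^2\le C(|\kappa_4|+\tau),\qquad|\kappa_4|\le C(\delta^2+\tau).
\end{equation}
As $\|A\|^2=d!\sigma^2$, Lemma \ref{rank}-(2) shows that $\Delta_R(F)\ge1$ if $\varepsilon_0$ is small. Thus Theorem \ref{main} applies with $\Lambda=2M$.

It remains to compare $p$ with $\varphi$. Bounds of this kind appear in \cite{HLN,HMP}; here is a short derivation from (\ref{weylG}). Let $\mathsf P$ be the Ornstein--Uhlenbeck operator $\mathsf Pf(x)=Ef((x+G)/\sqrt2)$. By (\ref{weylG}), $|\mathsf Pe^{iy\bar F}|\lesssim(1+|y|)^{-4}$ everywhere. Since $W$ has degree less than $2d$,
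\[
|E(We^{iy\bar F})|=|E(\mathsf P^{-1}W\cdot\mathsf Pe^{iy\bar F})|\lesssim\delta(1+|y|)^{-4}.
\]
By Gaussian integration by parts, $\chi(y)=Ee^{iy\bar F}$ solves $\chi'(y)+y\chi(y)=yE(We^{iy\bar F})$. Solving this equation gives $|\chi(y)-e^{-y^2/2}|\lesssim\delta(1+|y|)^{-4}$, and so $\|p-\varphi\|_\infty\lesssim\delta$. Since $\sqrt\tau\le1/Q$, the first bound follows.

Stein's method gives $\|p-\varphi\|_1\le C\delta$ \cite[Chapter 5]{NP}. The function $|p-\varphi|$ has Lipschitz constant $\lesssim1$, and it is $\lesssim x^{-2}$ by (\ref{ptail}). Its Riemann sum of mesh $1/\sigma$ is therefore $\lesssim\delta+\sigma^{-1/2}$. The second bound now follows from (\ref{tv}).
\end{proof}

\begin{cor}\label{equiv}
Consider a sequence of polynomials $F=F_d$ with $M$ bounded, $\sigma\to\infty$ and $\tau\le\sigma^{-\eta}$. Let $Q\to\infty$ with $Q\le\sigma^\gamma$. The following are equivalent:
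\begin{itemize}
\item[\rm(a)] $F/\sigma$ converges in law to a standard Gaussian variable;
\item[\rm(b)] $\kappa_4\to0$;
\item[\rm(c)] $\delta\to0$;
\item[\rm(d)] both left-hand sides in Theorem \ref{fourth} tend to zero.
\end{itemize}
\end{cor}

\begin{proof}
Hypercontractivity gives (a)$\Rightarrow$(b), relation (\ref{kappa}) gives (b)$\Leftrightarrow$(c), and Theorem \ref{fourth} gives (b)$\Rightarrow$(d). If $h$ is smooth and compactly supported, summation by parts in the terms $q\ge2$ shows that $\sigma^{-1}\sum_k\SG_Q(k)(h\varphi)(k/\sigma)=\int h\varphi+O(Q^3/\sigma)$. Hence (d)$\Rightarrow$(a).
\end{proof}

\section{Multiple integrals over sparse sets}\label{S:sparse}

\subsection{A local Blei--Janson theorem}

Let $\cF$ be a family of $d$-subsets of $[n]$, and let $F=\sum_{S\in\cF}\prod_{i\in S}X_i$. Then $\sigma^2=|\cF|$, and $\tau\sigma^2$ is the maximal degree of $\cF$. Let $\cF^\#$ be the set of pairs of disjoint members whose union splits into two members in a second way. Blei and Janson \cite[Theorem 1.7]{BJ} proved that $F/\sigma$ satisfies the CLT, with convergence of all moments, if $\tau\to0$ and $|\cF^\#|=o(|\cF|^2)$. A rate for smooth test functions was obtained in \cite{NPR}. An {\sl induced matching} is a collection of disjoint members whose union contains no other member.

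\begin{thm}\label{sparse}
Consider a sequence of families with $|\cF|\to\infty$, $\tau\le\sigma^{-\eta}$ and $|\cF^\#|=o(|\cF|^2)$. Then statement {\rm(d)} of Corollary \ref{equiv} holds. Moreover:
\begin{enumerate}
\item If $\cF$ contains induced matchings whose size tends to infinity, then $\SG_Q(k)$ may be replaced by $2^dP(F\equiv k\bmod2^d)$.
\item If $d=2$, then $\SG_Q(k)$ may be replaced by $h\mathbf 1_{\{k\equiv|\cF|\bmod h\}}$, where $h=4$ if all degrees are even and $h=2$ otherwise.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion follows from \cite{BJ} and Corollary \ref{equiv}. The terms of $\SG_Q(k)$ with $q\mid2^d$ add up to $2^dP(F\equiv k\bmod2^d)$. Since $Q$ may grow arbitrarily slowly, the other terms can be dropped if $Ee(tF)\to0$ for each fixed rational $t$ with $2^dt\notin\Z$.

1. Given an induced matching of size $m$, let each $I_j$ contain one point of each of its members. By (\ref{diff}), $|Ee(tF)|^{2^d}\le(1-2^{1-d}\psi(2^dt))^m\to0$.

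2. Let $\ell$ be a prime dividing the denominator of $4t$. By Lemma \ref{rank}, $\cN(A)>0$ eventually, for each fixed $R$. Hence $A$ has submatrices, with disjoint sets of rows and columns, whose real rank tends to infinity. Their rank $m$ modulo $\ell$ also tends to infinity, because a zero-one matrix of rank $m$ modulo $\ell$ has at most $\ell^m$ distinct rows. Let $B$ be an $m\times m$ submatrix of one of them that is invertible modulo $\ell$. By (\ref{diff}),
\[
|Ee(tF)|^4\le E\prod_{i=1}^m\big(1-\psi(4t(BY^2)_i)\big).
\]
The vector $BY^2$ takes each value modulo $\ell$ with probability at most $2^{-m}$. So its number of nonzero coordinates modulo $\ell$ tends to infinity in probability, and the right side tends to zero. Finally, $F=|\cF|-2\,\mathrm{cut}(X)$, where $\mathrm{cut}(X)$ counts the edges with opposite signs, and $(-1)^{\mathrm{cut}(X)}=\prod_iX_i^{\deg i}$. This identifies the law of $F$ modulo $4$.
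\end{proof}

\begin{example}[Fractional Cartesian products]
Let $2\le m<d$, and let $S_1,\dots,S_d$ be distinct $m$-subsets of $[d]$ forming a connected cover in which each point lies in $m$ sets. Index the signs by $[N]^m$. Let $\cF$ consist of the $d$-element sets $\{\mathbf k_{S_1},\dots,\mathbf k_{S_d}\}$, where $\mathbf k\in[N]^d$. By \cite[Section 6.2]{NPR}, $|\cF|\asymp N^d$, $\tau=O(N^{-m})$ and $|\cF^\#|=O(N^{2d-1})$. Choose $\lfloor N/d\rfloor$ vectors $\mathbf k$ such that no value occurs twice among all their coordinates. By connectedness they give an induced matching, so Theorem \ref{sparse}-(1) applies.
\end{example}

\subsection{The role of the hypotheses and of the singular series}

\begin{example}[Rank]
Let $F=SS'$, where $S$ and $S'$ are independent sums of $N$ signs and $N$ is even. Then $\sigma=N$ and $\tau=1/N$, but $\sigma P(F=0)\ge\sqrt{N/2}$. Thus Theorem \ref{main} fails without a rank condition.
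\end{example}

\begin{example}[Influences]
Let $\eta_N\to0$ be any positive sequence, and put $m=2\lceil N^{2\eta_N}\rceil$. Let $F=\sum_{j\le K}T_jS_j$, where each $T_j$ is a sum of $m$ signs, each $S_j$ is a sum of $N$ signs, and all the signs are independent. Let $K\to\infty$ so slowly that $K\log(2m)=o(\log N)$. Then $\kappa_4=O(1/K)$, and $\tau=1/(Km)\le\sigma^{-\eta_N}$ for large $N$. Yet
\[
\sigma P(F=0)\ge\sigma(2m)^{-K/2}=\sigma^{1-o(1)},
\]
whereas $|\SG_Q|\le Q^2$. So the pointwise statement in Corollary \ref{equiv} fails if $\eta$ is allowed to tend to zero, however slowly.
\end{example}

\begin{example}[A Gaussian limit with a bias modulo $3$]
Let $b_{ij},b'_{jk},b''_{ki}$ be independent and uniform modulo $3$, for $i,j,k\le N$. Let $a_{ijk}\in\{0,\pm1\}$ be congruent to $b_{ij}+b'_{jk}+b''_{ki}$, and put $F=\sum a_{ijk}X_iX'_jX''_k$ with independent signs. The coefficients are pairwise independent, so $\sigma^2/N^3\to2/3$ in probability.

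The squared contraction norms are combinations of $\sum a_{ijk}a_{i'jk}a_{ij'k'}a_{i'j'k'}$ and its two cyclic analogues. The terms of this sum with $i\ne i'$ and $j\ne j'$ have mean zero, so its mean is $O(N^5)$. Hence $\delta\to0$ in probability.

On the other hand, the average of $Ee(F/3)$ over the coefficients is the probability that $\sum X_i$, $\sum X'_j$ and $\sum X''_k$ are all divisible by $3$. This tends to $1/27$. We can therefore select a deterministic sequence with $\delta\to0$, $\tau=O(1/N)$ and $|Ee(F/3)|\ge1/30$. Corollary \ref{equiv} applies to it. Modulo $3$, the variable $F$ is neither constant nor asymptotically uniform.
\end{example}

\begin{rem}
We have not optimized $\gamma$, $R$ or $r$. Theorem \ref{weyl} allows arbitrary terms of lower degree, but Theorem \ref{main} is informative only when $F_d$ carries at least a fraction $\sigma^{-c}$ of the variance, for some small $c$. We do not know whether the total variation statement in Corollary \ref{equiv} remains true under the sole influence assumption $\tau\to0$.
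\end{rem}

\section*{Appendix: Proof of Lemma \ref{rank}}

\subsection*{Point 1}

Expand $\Pi_B(u)$ as a sum over permutations and over lists $\iota$ of $dL$ indices. Each term is $\pm B^{\otimes L}(\iota)$ times a monomial, and each monomial arises from at most $C$ terms. This bounds $|c_\alpha|$, and the Cauchy--Schwarz inequality gives $\sum_\alpha c_\alpha^2\le C\|B\|^{2L}$.

Next, $E|\Pi_A(\zeta)|^2=\sum_\alpha\alpha!\,c_\alpha^2$, and $\alpha!=1$ for simple monomials. The other monomials come from lists with a repeated index. As $A$ vanishes on diagonals, they contribute at most
\[
C\|A\|^{2L-4}\sum_i\|A(i,\cdot)\|^4\le C\tau\sigma^{2L}.
\]

\subsection*{Point 2}

By Wick's formula, $E|\Pi_A(\zeta)|^2$ is a signed sum of at most $C$ complete contractions of $L$ copies of $A$ with $L$ further copies. Suppose that each of the first copies is paired with a single further copy. Paired copies then represent the same matrix entry, so the two permutations coincide. Such terms add up to $L!\,\|A\|^{2L}$.

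In every other term, two copies share exactly $k$ indices for some $1\le k<d$. Contract these two first. Repeated use of the Cauchy--Schwarz inequality then bounds the term by $\|A\star_k^kA\|\,\|A\|^{2L-2}$.

\subsection*{Point 3}

We use Kane's decomposition proposition \cite[Section 3.2 of the arXiv version]{Kane}, in the following form.

\smallskip
\noindent{\sl For all $d$ and $N$ there are $r$ and $C$ with this property. Let $\Theta$ be a polynomial of degree $d$ in independent standard Gaussian variables, with $\|\Theta\|_2\le1$ and $P(|\nabla\Theta|<\varepsilon)>\varepsilon^N$. Then there are polynomials $a_i,b_i$, of degrees less than $d$ and adding up to $d$, such that the projection of $\Theta-\sum_{i\le r}a_ib_i$ on the $d$th chaos has $L^2$ norm at most $C\sqrt\varepsilon$.}
\smallskip

Apply this to $\Theta=A(G^1,\dots,G^d)/(\sqrt{d!}\,\sigma)$, where the $G^j$ are independent copies of $G$. Write $\rho=\rho_r(F)\le1$; we may assume that $\rho>0$. In a decomposition as above, keep the parts of degree $d$ and identify the $d$ vector variables. This yields $\rho\le C\sqrt\varepsilon$. Hence $P(|\nabla\Theta|<\varepsilon)\le\varepsilon^N$ for all $\varepsilon<\rho^2/C$, and so $E|\nabla\Theta|^{-N/2}\le C\rho^{-N}$.

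By hypercontractivity, every Sobolev norm of $\Theta$ is bounded independently of the dimension. Choose $N$ large in terms of $d$ and $L$. Then $4L$ Malliavin integrations by parts \cite[Proposition 2.1.4]{Nua} give
\[
|Ee^{iy\Theta}|\le C\rho^{-C}|y|^{-4L}.
\]

For $\br\in[R]^{d-1}$ put $v_\br=A(\zeta^1_{r_1},\dots,\zeta^{d-1}_{r_{d-1}},\cdot)/\sigma\in\mathbb C^n$. For a unit vector $x\in\mathbb C^L$ put $v(x)=\sum_\br x_\br v_\br$. After multiplying $x$ by a phase, we may assume that $x_\br\ge L^{-1/2}$ for some $\br$. The quantity
\[
E\exp\big(-|\mathrm{Re}\,v(x)|^2/(2\varepsilon^2)\big)=E\exp\big(i\langle\mathrm{Re}\,v(x),G\rangle/\varepsilon\big)
\]
is a value of the characteristic function of a real $d$-linear form in independent Gaussian vectors. As in Lemma \ref{compare}, it can only increase when some coordinates are set to zero. Keep only $G$ and the vectors $\mathrm{Re}\,\zeta^j_{r_j}$. What remains is a multiple of $\Theta$, with a factor bounded below. Therefore
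\[
P(|v(x)|\le\varepsilon)\le C\rho^{-C}\varepsilon^{4L}.
\]

With probability at least $3/4$, the linear map $v$ has norm at most $C'=2\sqrt{Ld!}$. The unit sphere of $\mathbb C^L$ has a net of mesh $\varepsilon/(2C')$ with at most $C\varepsilon^{-2L}$ points. For a suitable $\varepsilon=\rho^C/C$, a union bound shows that $\min_{|x|=1}|v(x)|\ge\varepsilon/2$ with probability at least $1/2$. Integrating out the vectors $\zeta^d_l$, we conclude that
\[
\Delta_R(F)=L!\,E\det\big(\langle v_\br,v_{\br'}\rangle\big)_{\br,\br'}\ge\tfrac12(\varepsilon/2)^{2L}\ge\rho^C/C .
\]
This completes the proof.\qed

\end{document}
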